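\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}

\begin{document}

\title[UMBLT with one detector]{Ultrasound modulated bioluminescence tomography with one detector at finite amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that one optical detector suffices to recover a source in the radiative transport equation from ultrasound-modulated measurements. For an open and dense set of detectors, the recovery is Lipschitz stable at each fixed small acoustic amplitude, with no remainder term and no smallness or spectral condition on the medium. Every positive detector works if the scattering is isotropic. For every other phase function, we construct a medium and a positive detector whose internal functional does not determine the source.
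\end{abstract}

\maketitle

\section{Introduction}

In bioluminescence imaging, one seeks the distribution of light-emitting cells in a tissue from the light that escapes through its surface. We study how little of that light has to be recorded when the tissue is also probed by ultrasound.

Let $X\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary, diameter $\tau$ and outward normal $\nu$. Put $\Omega=X\times S^{n-1}$ and $\Gamma_\pm=\{(x,\theta)\in\partial X\times S^{n-1}:\pm\theta\cdot\nu>0\}$. We give $d\theta$ total mass one and write $\av{f}=\int f\,d\theta$. An isotropic source $S(x)$ produces an intensity $u$ satisfying the radiative transport equation (RTE)
\begin{equation}\label{RTE}
\theta\cdot\nabla u+Au=S,\qquad u|_{\Gamma_-}=0,
\end{equation}
where
\[
Au=\sigma(x)u-Ku,\qquad Ku(x,\theta)=\int_{S^{n-1}}k(x,\theta\cdot\theta')u(x,\theta')\,d\theta'.
\]
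The coefficients $\sigma$ and $k$ are known. The data $u|_{\Gamma_+}$ determine $S$ when the anisotropic part of $k$ is small~\cite{BT}, and also for generic coefficients~\cite{SU}. For partial data, see~\cite{Chung,Hub}.

In ultrasound modulated bioluminescence tomography (UMBLT), an acoustic wave multiplies $\sigma$, $k$ and $S$ by $1+\e\cos(q\cdot x+\varphi)$. Let $u_\e$ be the resulting intensity and $\Lambda^\e S(q,\varphi)=\e^{-1}(u_\e-u)|_{\Gamma_+}$. The problem was studied in the diffusion approximation in~\cite{BS}, and with partial data in~\cite{YY}. For the RTE, Bal, Chung and Schotland~\cite[Theorem 1.1]{BCS} used a controllability theorem to obtain uniqueness and the estimate
\begin{equation}\label{old}
c\|S\|_{L^\infty(X)}\le\|u\|_{C(\Gamma_+)}+\|\Lambda^\e S\|_{L^1(\R^n\times\{0,\frac\pi2\},C(\Gamma_+))}+O(\e).
\end{equation}
Their argument uses the intensity at every point of $\Gamma_+$, and gives uniqueness in the limit $\e\to0$.

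We record only one number for each acoustic wave. A \emph{detector} is a real function $g\in L^\infty(\Gamma_+)$, and its reading is
\[
\Lambda^\e_gS(q,\varphi)=\frac1\e\int_{\Gamma_+}g\,(u_\e-u)\,\theta\cdot\nu\,dx\,d\theta .
\]
Let $v_g$ solve $-\theta\cdot\nabla v_g+Av_g=0$ with $v_g|_{\Gamma_+}=g$. As shown in~\cite{BCS}, the limit of the readings as $\e\to0$ gives the internal functional
\begin{equation}\label{T}
T_gS=\av{v_g\,\theta\cdot\nabla u}.
\end{equation}
The work closest to ours is that of Chung, Yang and Yang~\cite{CYY}, who took $g$ uniformly positive on all of $\Gamma_+$. They inverted $T_g$ by a Neumann series under a smallness condition. They also showed, under further assumptions on the coefficients, that $T_g$ is Fredholm, so that $S$ is stably determined \emph{provided that zero is not an eigenvalue}. We prove that this proviso holds for generic detectors in every medium, and we identify the phase functions for which it always holds. We also allow partial data and remove the error $O(\e)$.

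Our standing assumptions are that $\sigma\in C(\overline X)$ and $k\in C(\overline X\times[-1,1])$ are nonnegative and that, with $\sigma_s=K1$ and $\rho=\sup\sigma_s$,
\begin{equation}\label{sub}
\sigma\ge\sigma_s\ \text{ on }X\qquad\text{or}\qquad\tau\rho<1 .
\end{equation}
This covers both solvability conditions of~\cite{BCS}.

Let $U\subset\Gamma_+$ be the open set available for measurements, and let $\tau_\pm(x,\theta)$ be the first time at which $x\pm t\theta$ meets $\partial X$. We call $(x,\theta)\in\Omega$ \emph{visible} if $(x+\tau_+\theta,\theta)\in U$. We consider two cases.
\begin{itemize}
\item[(A)] $U=\Gamma_+$, and $k$ is arbitrary.
\item[(B)] At almost every $x$ the visible directions have positive measure, and $k(x,\cdot)$ is real analytic on $[-1,1]$.
\end{itemize}
Case (B) includes the Rayleigh and Henyey--Greenstein kernels, and requires no additional regularity in $x$. Extending bounded continuous functions on $U$ by zero, we define
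\[
\mathcal D(U)=\{g\in C_b(U):\operatorname{ess\,inf}_X\av{v_g}>0\},
\]
which is open in the supremum norm. Finally, we combine three readings into
\[
M^\e_gS(q)=\Lambda^\e_gS(q,0)-\tfrac{1+i}2\,\Lambda^\e_gS(q,\tfrac\pi2)-\tfrac{1-i}2\,\Lambda^\e_gS(-q,\tfrac\pi2).
\]
All data are linear in $S$, so the estimates below apply to differences of sources.

\begin{theorem}\label{main}
Assume (A) or (B). For every $g$ in an open and dense subset of $\mathcal D(U)$, there are $\e_0,C>0$ such that, for each $0<\e\le\e_0$ and all $S\in L^\infty(X)$,
\begin{equation}\label{est1}
\|S\|_{L^\infty(X)}\le C\|\Lambda^\e_gS\|_{L^1(\R^n\times\{0,\frac\pi2\})}.
\end{equation}
Moreover, for all $S\in L^2(X)$,
\begin{equation}\label{est2}
C^{-1}\|S\|_{L^2(X)}\le\|M^\e_gS\|_{L^2(\R^n)}\le C\|S\|_{L^2(X)}.
\end{equation}
In particular, one detector and one amplitude determine the source.
\end{theorem}

\begin{remark}
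Case (A) implies \eqref{old} with the first and last terms on the right deleted. The $L^1$ norms in \eqref{old} and \eqref{est1} may be infinite, whereas \eqref{est2} is an equivalence of norms.

In case (A) we have $1\in\mathcal D(U)$, so $g$ may be taken arbitrarily close to the detector that measures the total flux. The same is true if $X$ is strictly convex and $U$ is the part of $\Gamma_+$ over any nonempty open patch $\Sigma\subset\partial X$. Indeed, the visible directions at $x$ then have measure at least $c\int_\Sigma(y-x)\cdot\nu(y)\,dy$, which is continuous and positive on $\overline X$. Thus for analytic kernels an arbitrarily small patch suffices.
\end{remark}

Call a detector \emph{stable} if $\operatorname{ess\,inf}\av{v_g}>0$ and $T_g$ is invertible on $L^2(X)$. We will show that \eqref{est1} and \eqref{est2} hold for every stable detector. The next result then takes the place of controllability.

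\begin{theorem}\label{generic}
Assume (A) or (B). Then the stable detectors are open and dense in $\mathcal D(U)$.
\end{theorem}

Here the medium is fixed. This differs from the genericity results of~\cite{Hub,SU}, where the coefficients are perturbed; see also~\cite{KS} for generic uniqueness in other hybrid problems.

One would like to replace generic detectors by all positive ones. This is possible exactly for isotropic scattering. By a \emph{phase function} we mean a continuous $\Theta\ge0$ on $[-1,1]$ with $\int\Theta(\theta\cdot\theta')\,d\theta'=1$.

\begin{theorem}\label{dichotomy}
\textup{(a)} Let $k=k(x)$ be isotropic. Then every $g\ge0$ with $\operatorname{ess\,inf}\av{v_g}>0$ is stable. If $k>0$ on $\overline X$, every nonzero $g\ge0$ is stable.

\textup{(b)} Let $\Theta$ be any nonconstant phase function and let $X$ be the unit ball. There are smooth coefficients $\sigma>\sigma_s\ge0$ on $\overline X$, with $\sigma_s$ as small as we please, and a smooth, uniformly positive $g$, such that for $k=\sigma_s\Theta$ we have $T_gS=0$ for some nonzero $S\in L^\infty(X)$.
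\end{theorem}

Part (b) shows that the spectral hypothesis of~\cite{CYY} cannot be dropped. It concerns the internal functional; we do not decide whether higher-order terms in $\e$ restore uniqueness for such exceptional detectors. We also leave open whether analyticity is needed in (B).

Section 2 collects estimates for the RTE. In Section 3 we deduce Theorem~\ref{main} from Theorem~\ref{generic}, which is proved in Section 4. The two parts of Theorem~\ref{dichotomy} are proved in Sections 5 and 6.

\section{Regularity}

Functions on $X$ are extended by zero, and are also regarded as functions on $\Omega$. A star denotes the transpose for the bilinear pairing $(f,f')=\int ff'$. We write $e_\xi(x)=e^{i\xi\cdot x}$. Define
\begin{align*}
G_0f(x,\theta)&=\int_0^{\tau_-}e^{-\int_0^t\sigma(x-s\theta)\,ds}f(x-t\theta,\theta)\,dt,\\
Jg(x,\theta)&=e^{-\int_0^{\tau_+}\sigma(x+s\theta)\,ds}\,g(x+\tau_+\theta,\theta).
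\end{align*}
Since
\begin{equation}\label{escape}
G_0\sigma\le1-e^{-\tau\|\sigma\|_\infty},\qquad G_01\le\tau,
\end{equation}
either condition in \eqref{sub} makes $G_0K$ a strict contraction on $L^\infty(\Omega)$. Transposition amounts to reversing $\theta$, so $KG_0$ is a strict contraction on $L^1(\Omega)$. By interpolation, the powers of $G_0K$ decay geometrically on every $L^p(\Omega)$. The solution operator of \eqref{RTE} is therefore the positive operator
\[
G=\sum_{j\ge0}(G_0K)^jG_0=G_0+G_0KG=G_0+GKG_0,
\]
bounded on $L^p(\Omega)$ for $1\le p\le\infty$. Likewise $v_g=Jg+G^*KJg$, so that $\|v_g\|_\infty\le C\|g\|_\infty$. Integration along lines gives
\begin{equation}\label{green}
\int_{\Gamma_+}g\,Gf\,\theta\cdot\nu\,dx\,d\theta=\int_\Omega v_gf .
\end{equation}
Let $\cI F(x)=\int_X|x-y|^{1-n}F(y)\,dy$.

\begin{lemma}\label{dom}
\textup{(a)} If $F=F(x)\ge0$, then $\av{GF}\le C\cI F$.

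\textup{(b)} There are positive measures $m_\theta$ on $\R^n\times S^{n-1}$, of uniformly bounded mass, such that for all $f\ge0$ on $\Omega$,
\[
(Gf+KGf)(x,\theta)\le\int f(x-z,\theta')\,m_\theta(dz,d\theta').
\]
\end{lemma}

\begin{proof}
Put $\mathcal GF=\av{GF}$. From $G=G_0+GKG_0$ and $Kf\le C\av f$ we get
\begin{equation}\label{iter}
\av{Gf}\le\av{G_0f}+C\mathcal G\av{G_0f}.
\end{equation}
In polar coordinates $\av{G_0F}\le C\cI F$. Iterating \eqref{iter} gives
\[
\mathcal G\le C(\cI+\dots+\cI^{n+1})+C\mathcal G\cI^{n+1}.
\]
Each $\cI^j$ has a kernel that is $O(|x-y|^{1-n})$, and the kernel of $\cI^{n+1}$ is bounded. Hence $\mathcal G\cI^{n+1}F\le C\|F\|_1\le C\cI F$, which proves (a).

Now (a) and \eqref{iter} give $KGf\le C(I+\cI)\av{G_0f}$, while $Gf=G_0f+G_0KGf$. To obtain (b), bound $G_0f$ by $\int_0^\tau f(x-t\theta,\theta)\,dt$, and $\cI$ by convolution with $|z|^{1-n}1_{|z|<\tau}$.
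\end{proof}

The Fredholm property in the next lemma was obtained in~\cite{CYY}, for more regular coefficients, by velocity averaging.

\begin{lemma}\label{fred}
Suppose $\operatorname{ess\,inf}\av{v_g}>0$. Then $T_g-\av{v_g}$ is compact on $L^2(X)$. The detector $g$ is stable if and only if $T_g$ is injective on $L^\infty(X)$, and in that case $T_g$ is invertible on $L^p(X)$ for $1\le p\le\infty$.
\end{lemma}

\begin{proof}
Since $\theta\cdot\nabla u=S-AGS$, we have $T_g=\av{v_g}(I-E)$, where $ES=\av{v_gAGS}/\av{v_g}$. By Lemma~\ref{dom}(a), $E$ is an integral operator with kernel $O(|x-y|^{1-n})$. It is therefore compact on $L^2$, and $E^{n+1}$ maps $L^1$ to $L^\infty$. Thus null vectors of $T_g$ are bounded. The remaining claims follow from the Fredholm alternative and the identity
\[
(I-E)^{-1}=I+E+\dots+E^{2n+1}+E^{n+1}(I-E)^{-1}E^{n+1}.\qedhere
\]
\end{proof}

\section{Inverse Problem}

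An error of size $O(\e)$ for each $q$ is not enough for Theorem~\ref{main}, since $q$ ranges over $\R^n$. We need an estimate in operator norm. The combination $M_g^\e$ is chosen to cancel the terms that do not depend on $\varphi$, and all other terms turn out to be Fourier transforms of $L^p$ functions.

\begin{prop}\label{amp}
For every detector $g$ there are $\e_1,C>0$ with the following property. If $0<\e\le\e_1$, $1\le p\le\infty$ and $S\in L^p(X)$, then $M^\e_gS(q)=\int e^{iq\cdot x}H^\e(x)\,dx$, where $H^\e\in L^1(\R^n)$ and
\[
\|H^\e-T_gS\|_{L^p(\R^n)}\le C\e\|S\|_{L^p(X)}.
\]
\end{prop}

\begin{proof}
Let $b=\cos(q\cdot x+\varphi)$ and $w=S-AGS$. The modulated RTE is equivalent to $u_\e-u=\e Gb\,(w-A(u_\e-u))$, which for small $\e$ is uniquely solved by a Neumann series. By \eqref{green},
\[
\Lambda^\e_gS(q,\varphi)=\sum_{j\ge0}\e^j\int_\Omega v_g\,b\,(-AGb)^jw .
\]
Expand each cosine in exponentials. The $j$th integral becomes the average, over $s=(s_0,\dots,s_j)\in\{\pm1\}^{j+1}$, of $e^{iN\varphi}F_s(q)$, where $N=\sum s_l$ and
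\[
F_s(q)=\int_\Omega v_g\,e_{s_jq}(-AG)e_{s_{j-1}q}\cdots(-AG)e_{s_0q}\,w .
\]
Since $\Lambda^\e_gS(-q,\frac\pi2)=\Lambda^\e_gS(q,-\frac\pi2)$, passing to $M_g^\e$ replaces $e^{iN\varphi}$ by
\[
c_N=1-\tfrac{1+i}2\,i^N-\tfrac{1-i}2\,(-i)^N .
\]
We have $c_0=c_{-1}=0$ and $c_1=2$. Hence the term $j=0$ gives $\int e^{iq\cdot x}T_gS\,dx$, and all terms with $N=0$ drop out.

Suppose $N\neq0$. Writing out the kernels of the operators, we have
\[
F_s(q)=\int e^{iq\cdot\sum s_lx_l}\,d\mathfrak m(x_0,\dots,x_j)
\]
for a finite signed measure $\mathfrak m$ independent of $q$. Apply Lemma~\ref{dom}(b) to each factor $AG$, including the one in $w$. The majorants are translation invariant, and $\sum s_lx_l$ equals $Nx_j$ plus a linear combination of the increments $x_l-x_{l-1}$. So there is a positive measure $m$, of mass at most $C^{j+1}$, such that for all $\psi\ge0$,
\begin{align*}
\int\psi\Big(\sum s_lx_l\Big)\,d|\mathfrak m|
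&\le\iint\psi(Nx+y)\,|S(x-z)|\,dx\,m(dy,dz)\\
&\le C^{j+1}\|\psi\|_{p'}\|S\|_p .
\end{align*}
The last step is H\"older's inequality, together with $|N|\ge1$. Thus $F_s$ is the Fourier transform of an integrable function whose $L^p$ norm is at most $C^{j+1}\|S\|_p$. Summing over $j\ge1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{generic}, it is enough to treat a stable detector $g$. Lemma~\ref{fred} and Proposition~\ref{amp} give, for small $\e$ and $p=2,\infty$,
\[
C^{-1}\|S\|_{L^p(X)}\le\|H^\e\|_{L^p(\R^n)}\le C\|S\|_{L^p(X)}.
\]
For $p=2$ this is \eqref{est2}, by Plancherel's theorem. For $p=\infty$ it gives \eqref{est1}, because $\|H^\e\|_\infty\le C\|M^\e_gS\|_1\le C\|\Lambda^\e_gS\|_1$.
\end{proof}

This also yields a reconstruction. The operator $R^\e S=H^\e|_X-T_gS$ is known and has norm $O(\e)$, so
\[
S=\sum_{j\ge0}(-T_g^{-1}R^\e)^j\,T_g^{-1}(H^\e|_X).
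\]

\section{Genericity}

We now prove Theorem~\ref{generic}. If an open set of detectors were unstable, the null vectors of $T_g^*$ could be differentiated in $g$, which produces a sequence of identities. This device is familiar from the study of spaces of singular matrices~\cite{Fl}. We test the identities of orders two and three on collimated, rapidly oscillating detectors, for which scattering is negligible. Boundary data of a related kind appear in~\cite{CS}.

We first set up some operators on $L^2(X)$. Let $WS=S-AGS=\theta\cdot\nabla u$, and put
\begin{gather*}
G_\theta F=(G_0F)(\cdot,\theta),\qquad K_\theta F=(KGF)(\cdot,\theta),\\
R_\theta F(x)=\int_0^{\tau_+}F(x+t\theta)\,dt .
\end{gather*}
Then $W_\theta S=(WS)(\cdot,\theta)$ is given by
\begin{equation}\label{W}
W_\theta=(I-\sigma G_\theta)(I+K_\theta).
\end{equation}
By Lemma~\ref{dom}(a), $K_\theta$ is compact and depends continuously on $\theta$ in norm. Fix a continuous function $\chi$ on $\partial X\times S^{n-1}$ which is positive on $U$ and zero elsewhere. Set
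\[
j_\theta=(J\chi)(\cdot,\theta),\qquad Z_\theta F=j_\theta\,\big(F-R_\theta(\sigma F)\big).
\]
Thus $j_\theta(x)>0$ exactly when $(x,\theta)$ is visible. Since $G_\theta^*(j_\theta F)=j_\theta R_\theta F$,
\begin{equation}\label{Wstar}
W_\theta^*(j_\theta F)=(I+K_\theta^*)Z_\theta F .
\end{equation}
For each $\theta$, Sard's theorem shows that almost every line of direction $\theta$ is transverse to $\partial X$. So $\tau_\pm(x,\cdot)$ is continuous at $\theta$ for almost every $x$. It follows that all these operators, multiplication by $j_\theta$, and their transposes are strongly continuous in $\theta$.

For a complex-valued detector $h$, the formula for $v_h$ gives
\[
T_h^*\phi=\int W_{\theta'}^*\big(\phi\,Jh(\cdot,\theta')\big)\,d\theta'+W^*(\phi\,G^*KJh).
\]
Let $\xi\perp\theta$, and take $h$ to be $\chi e_\xi$ times an approximate identity in the angular variable, centered at $\theta$. Then $T_h^*$ converges strongly to the operator
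\begin{equation}\label{L}
L_{\theta,\xi}\phi=W_\theta^*(e_\xi j_\theta\phi)+W^*\big(\phi\,G^*(e_\xi a_\theta)\big),
\end{equation}
where $a_\theta(x,\theta')=k(x,\theta\cdot\theta')j_\theta(x)$. These operators are uniformly bounded.

\begin{lemma}\label{osc}
Let $\xi,\eta\perp\theta$, $\xi\ne0$, and $\phi\in L^2(X)$. As $\lambda\to\infty$,
\[
L_{\theta,\lambda\xi+\eta}(e_{\lambda\zeta}\phi)=o(1)+
\begin{cases}
e_{\lambda\xi+\eta}\,Z_\theta\phi&\text{if }\zeta=0,\\
e_{\lambda(\xi+\zeta)+\eta}\,j_\theta\phi&\text{if }\zeta\cdot\theta\ne0,\\
W_\theta^*(e_\eta j_\theta\phi)&\text{if }\zeta=-\xi,
\end{cases}
\]
where the error is measured in $L^2(X)$.
\end{lemma}

\begin{proof}
By the Riemann--Lebesgue lemma, $G_0^*(e_{\lambda\xi+\eta}a_\theta)(x,\theta')\to0$ whenever $\theta'\cdot\xi\neq0$. As $G^*=(I+G^*K)G_0^*$, the function $G^*(e_{\lambda\xi+\eta}a_\theta)$ is uniformly bounded and tends to zero in $L^2(\Omega)$. Hence the second term in \eqref{L} is $o(1)$. This proves the third case.

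In the other two cases we use \eqref{Wstar}. If $\zeta=0$, the exponential is constant along $\theta$ and commutes with $Z_\theta$. If $\zeta\cdot\theta\neq0$, the term containing $R_\theta$ tends to zero, by the Riemann--Lebesgue lemma and dominated convergence. In both cases $\xi+\zeta\ne0$, so the compact operator $K_\theta^*$ acts on a weakly null family and contributes $o(1)$.
\end{proof}

Call $(\theta_1,\theta_2,\theta_3)$ \emph{admissible} if the projections of these directions to a fixed plane are pairwise linearly independent. Admissible triples are dense. The three projections satisfy a linear relation with nonzero coefficients. Rotating its terms by a right angle in that plane, we obtain vectors $\xi_a$ with
\begin{equation}\label{triple}
\xi_1+\xi_2+\xi_3=0,\qquad\xi_a\cdot\theta_b=0\iff a=b .
\end{equation}
Any $\eta\in\R^n$ can be written as $\eta_1+\eta_2$ with $\eta_a\perp\theta_a$. We put $\eta_3=0$, and abbreviate $L_a=L_{\theta_a,\lambda\xi_a+\eta_a}$, $j_a=j_{\theta_a}$ and $Z_a=Z_{\theta_a}$.

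\begin{proof}[Proof of Theorem~\ref{generic}]
Openness follows from the norm continuity of $g\mapsto T_g$. Suppose that a nonempty open set $\mathcal O\subset\mathcal D(U)$ contains no stable detector. The operators $T_g$ have index zero, and the dimension of the kernel is upper semicontinuous. After shrinking $\mathcal O$, we may assume that $\dim\ker T_g^*$ is constant and positive on $\mathcal O$. Identities between functions of $x$ are understood almost everywhere.

\smallskip
\emph{Step 1. Choice of the detector.}
For $g\in\mathcal O$, choose a bounded operator $Q$ such that $I-QT_g^*$ is a projection onto $\ker T_g^*$. By Lemma~\ref{fred}, $Q-\av{v_g}^{-1}$ is compact. If $T_{g+h}^*\psi=0$, then $(I+QT_h^*)\psi\in\ker T_g^*$. Comparing dimensions, we get
\begin{equation}\label{ker}
\ker T_{g+h}^*=(I+QT_h^*)^{-1}\ker T_g^*\qquad\text{for small }h .
\end{equation}

Let $D(g)$ be the set of $x$ at which $\int|Z_\theta\phi(x)|^2\,d\theta>0$ for some $\phi$ in a basis of $\ker T_g^*$. Up to a null set, it does not depend on the basis. By \eqref{ker} and Fatou's lemma, its measure $|D(g)|$ is lower semicontinuous in $g$. By Baire's theorem this function has a point of continuity in $\mathcal O$. Fix such a $g$, and write $D=D(g)$ and $v=v_g$.

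We claim that for all $\phi\in\ker T_g^*$, $h\in C_b(U)$, $l\ge0$ and $\theta$,
\begin{gather}
Z_\theta(QT_h^*)^l\phi=0\quad\text{on }X\setminus D,\label{id1}\\
T_g^*(QT_h^*)^{l+1}\phi=T_h^*(QT_h^*)^l\phi .\label{id2}
\end{gather}
Indeed, $\phi_t=\sum_l(-t)^l(QT_h^*)^l\phi$ belongs to $\ker T^*_{g+th}$ for small $t$, which gives \eqref{id2}. For almost every $x$, the function $\theta\mapsto Z_\theta\phi_t(x)$ is a convergent power series in $t$ with values in $L^2(S^{n-1})$. If one of its coefficients is nonzero, it is nonzero for all small $t\neq0$. Let $D'\supset D$ be the set where this happens for some basis vector $\phi$. Fatou's lemma gives
\[
|D'|\le\liminf_{t\to0}|D(g+th)|=|D| .
\]
This proves \eqref{id1} for almost every $\theta$, and then for all $\theta$ by continuity.

A homogeneous polynomial identity in $T_h^*$ may be polarized and extended to complex $h$ by linearity. Taking strong limits in one variable at a time, we may then substitute the operators $L_a$ into it.

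\smallskip
\emph{Step 2. Visible rays from $X\setminus D$ avoid $D\cap\{\sigma>0\}$.}
More precisely, we show that for every $\theta$,
\begin{equation}\label{closed}
j_\theta R_\theta(\sigma1_D)=0\quad\text{on }X\setminus D .
\end{equation}
Take an admissible triple. By \eqref{id1} with $l=2$, the function
\[
Z_3(QL_1QL_2+QL_2QL_1)\phi
\]
vanishes off $D$. On a weakly null family, $Q$ acts as multiplication by $\av v^{-1}$, up to $o(1)$. So Lemma~\ref{osc} and \eqref{triple} give
\[
(QL_1QL_2+QL_2QL_1)\phi=e_{-\lambda\xi_3+\eta}\Psi+o(1),
\]
where $\Psi=\av v^{-2}(j_1Z_2\phi+j_2Z_1\phi)$. The factor $e_{-\lambda\xi_3}$ commutes with $Z_3$, and $\Psi=0$ off $D$. Therefore $j_3R_{\theta_3}(\sigma e_\eta\Psi)=0$ off $D$, for every $\eta$. Let $\eta$ run through the rational multiples of $\theta_3$. Uniqueness for the Fourier transform on each ray yields
\[
j_3R_{\theta_3}(\sigma|\Psi|)=0\quad\text{on }X\setminus D .
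\]
By continuity this holds for all triples. Set $\theta_2=\theta_1$, integrate in $\theta_1$, and sum over a basis of $\ker T_g^*$. The resulting weight in place of $|\Psi|$ is positive on $D$, which proves \eqref{closed}.

\smallskip
\emph{Step 3. A source supported in $D$.}
Suppose $Z_\theta\psi=0$ off $D$ for all $\theta$. We claim that $\psi=0$ off $D$. For almost every visible $(x,\theta)$ with $x\notin D$, put $\Phi(t)=R_\theta(\sigma\psi)(x+t\theta)$. By \eqref{closed}, at almost every point of the ray either $\sigma=0$, or the point is outside $D$ and $\psi=\Phi$ there. Hence
\[
\Phi'=-\sigma\psi=-\sigma\Phi,\qquad\Phi(\tau_+)=0 .
\]
So $\psi(x)=\Phi(0)=0$. The claim follows, since almost every $x$ has a set of visible directions of positive measure.

By \eqref{id1}, every $(QT_h^*)^l\phi$ therefore vanishes off $D$. The case $l=0$ shows that $|D|>0$ and that the operator $1_DT_g$ on $L^2(D)$ has a nontrivial cokernel. It has index zero by Lemma~\ref{fred}. So there is a source $S$ with
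\[
0\ne S\in L^2(D),\qquad T_gS=0\quad\text{on }D .
\]

\smallskip
\emph{Step 4. The identity of order three.}
By \eqref{id2} and Step 3,
\[
\big(T_h^*QT_h^*QT_h^*\phi,S\big)=\big((QT_h^*)^3\phi,T_gS\big)=0 .
\]
Hence $\sum(L_cQL_bQL_a\phi,S)=0$, where the sum is over the permutations $(a,b,c)$ of $(1,2,3)$. The three cases of Lemma~\ref{osc} apply in turn to $L_a$, $L_b$ and $L_c$. With $w_\theta=j_\theta W_\theta S$, the limit $\lambda\to\infty$ gives
\[
\int_Xe_\eta\av v^{-2}\sum(Z_a\phi)\,j_b\,w_{\theta_c}\,dx=0 .
\]
Since $\eta$ is arbitrary, $\sum(Z_a\phi)\,j_b\,w_{\theta_c}=0$. By continuity in $L^1(X)$ this holds for all triples. The triple $(\theta,\theta,\theta)$ gives $(Z_\theta\phi)\,w_\theta=0$. Taking $(\theta',\theta,\theta)$ and multiplying by $w_\theta$, we then get $(Z_{\theta'}\phi)\,j_\theta w_\theta^2=0$. As $\theta'$ and $\phi$ are arbitrary, $w_\theta=0$ on $D$. In terms of $u=GS$,
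\begin{equation}\label{flat}
\theta\cdot\nabla u=0\quad\text{at almost every visible $(x,\theta)$ with }x\in D .
\end{equation}

\smallskip
\emph{Step 5. Conclusion.}
Integrating \eqref{closed} over $X\setminus D$ gives
\[
\int_D\sigma\,R_{-\theta}(j_\theta1_{X\setminus D})\,dx=0 .
\]
Thus, for almost every visible $(x,\theta)$ with $x\in D$ and $\sigma(x)>0$, almost every point of the backward ray lies in $D$. That ray is visible too, so \eqref{flat} and $u|_{\Gamma_-}=0$ give $u(x,\theta)=0$. Consequently
\[
S+Ku=\theta\cdot\nabla u+\sigma u=0
\]
at almost every visible point of $D\times S^{n-1}$.

In case (A) all directions are visible. In case (B), $Ku(x,\cdot)$ is real analytic on the sphere, and the visible directions have positive measure. In both cases $S+Ku=0$ on $D\times S^{n-1}$. Since $S=0$ off $D$,
\[
u=G_0(S+Ku)=G_0(1_{X\setminus D}Ku).
\]
Therefore $|u|\le(G_0K)^l|u|$ for every $l$. This forces $u=0$ and $S=0$, a contradiction.
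\end{proof}

\section{Isotropic Case}

For isotropic scattering there is a direct inversion. As was done for the diffusion equation in~\cite{BS}, we eliminate $S$ and solve for $u$. The resulting transport equation has a maximum principle.

Let $g\ge0$ with $\operatorname{ess\,inf}\av{v_g}>0$. Then $\mu=v_g/\av{v_g}$ is a probability density in $\theta$ at each $x$. With $H=T_gS/\av{v_g}$, formula \eqref{T} reads
\begin{equation}\label{Sfromu}
S=H+\av{\mu Au},
\end{equation}
and \eqref{RTE} becomes
\begin{equation}\label{cons}
\theta\cdot\nabla u+\sigma\,(u-\av{\mu u})=\varrho,\qquad u|_{\Gamma_-}=0,
\end{equation}
with
\begin{equation}\label{rhs}
\varrho=H+Ku-\av{\mu Ku}.
\end{equation}
For any probability density $\mu$ and any bounded $\varrho$, problem \eqref{cons} is equivalent to $u=G_0(\sigma\av{\mu u}+\varrho)$. By \eqref{escape}, it has a unique bounded solution $u=\cL_\mu\varrho$, given by a Neumann series. The operator $\cL_\mu$ is positive, and its norm on $L^\infty$ is at most $\beta=\tau e^{\tau\|\sigma\|_\infty}$.

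The argument tolerates a small amount of anisotropy, which we measure by
\[
\delta=\sup_{x,\theta,\theta''}\int|k(x,\theta\cdot\theta')-k(x,\theta''\cdot\theta')|\,d\theta' .
\]

\begin{prop}\label{iso}
If $\beta\delta<1$, then every $g\ge0$ with $\operatorname{ess\,inf}\av{v_g}>0$ is stable, and
\[
\|S\|_\infty\le\Big(1+\frac{(\|\sigma\|_\infty+\rho)\beta}{1-\beta\delta}\Big)\Big\|\frac{T_gS}{\av{v_g}}\Big\|_\infty .
\]
\end{prop}

\begin{proof}
For bounded $S$, \eqref{cons} and \eqref{rhs} give $\|u\|_\infty\le\beta(\|H\|_\infty+\delta\|u\|_\infty)$. The estimate follows from \eqref{Sfromu}, and stability from Lemma~\ref{fred}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}(a)]
Here $\delta=0$, so the first statement follows from Proposition~\ref{iso}. In fact $u=\cL_\mu H$, and \eqref{Sfromu} is an inversion formula.

Suppose that $k>0$ on $\overline X$ and that $g\geq0$ is nonzero. Then $\av{v_g}\ge\av{Jg}\not\equiv0$. From $v_g\ge G_0^*Kv_g$ we get $\av{v_g}\ge c\int_B\av{v_g}\,dx$ on every ball $B\subset X$, with $c$ independent of $B$. By connectedness, $\av{v_g}>0$ almost everywhere. Since $\partial X$ is smooth, $X$ is the union of the balls of some fixed radius that it contains. Their centers form a compact set, on which $\int_B\av{v_g}\,dx$ is continuous and positive. Hence $\operatorname{ess\,inf}\av{v_g}>0$.
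\end{proof}

\section{Anisotropic Case}

It remains to prove Theorem~\ref{dichotomy}(b). We use the probabilistic form of the Neumann series for \eqref{cons}. A particle in the state $(x,\theta)$ moves with velocity $-\theta$ and collides at rate $\sigma$. At each collision it draws a new direction from $\mu(x,\theta)\,d\theta$, and it is killed on $\partial X$. Then $\cL_\mu\varrho$ is the expected integral of $\varrho$ along its path.

We will trap this particle between two thick absorbing walls, and put a scatterer of strength $t$ between them. The trap leaks at the rate $O(t^2)$, while the anisotropic term in \eqref{rhs} produces a gain of order $t$. As the scattering is turned on, gain and loss must balance at some point.

Let $Pf(\theta)=\int\Theta(\theta\cdot\theta')f(\theta')\,d\theta'$. In this section $x_n$ and $\theta_n$ denote last coordinates.

\begin{lemma}\label{dirs}
There are $a,b\in(0,1)$ and directions $\omega'\ne\pm\omega$, with $|\omega_n|,|\omega'_n|>\max(a,b)$, for which the following holds. If $Y=\{\theta_n>a\}\cup\{\theta_n<-b\}$ and $\kappa=P1_Y$, then
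\[
\gamma:=\kappa(\omega)+\kappa(-\omega)-2\kappa(\omega')>0 .
\]
\end{lemma}

\begin{proof}
It suffices to find $a,b$ such that $\kappa$ is not constant on the set $\{|\theta_n|>\max(a,b)\}$. We can then take $\kappa(\omega)$ above the infimum over this set, and $\kappa(\omega')$ close to the infimum.

Suppose there are no such $a,b$. Take $b<a$ and differentiate in $a$. We find that the mean of $\Theta(\theta\cdot\theta')$ over $\{\theta'_n=a\}$ is the same for all $\theta$ with $|\theta_n|>a$. Taking $\theta$ at the two poles shows that $\Theta$ is even. Letting $a\to0$ and exchanging $\theta$ with a pole shows that the Funk transform of $\theta'\mapsto\Theta(\theta'_n)$ is constant. The Funk transform is injective on continuous even functions (trivially so if $n=2$). Hence $\Theta$ is constant, contrary to assumption.
\end{proof}

The \emph{walls} are the caps $X\cap\{x_n<-a\}$ and $X\cap\{x_n>b\}$ of the unit ball. The rest of $X$ is the \emph{gap}, and the two open discs separating it from the walls are the \emph{faces}. Let $y(x,\theta)$ be the point at which the oriented line through $(x,\theta)$ enters the slab $-a\le x_n\le b$. Then $y(0,\theta)$ lies in a face exactly when $\theta\in Y$. Put $y_\pm=y(0,\pm\omega)$ and $c_0=\min(a,b)/4$. Fix a small $\eta>0$, depending only on $\gamma$ and $\sup\Theta$. We make the following choices.

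First, take a large compact subset $F$ of the faces, containing $y_\pm$ and $y(0,\omega')$ in its relative interior. Take a small ball $B=B(0,r)$ with $2B$ in the gap. We can arrange that, for $x\in B$, each of the sets
\begin{equation}\label{sets}
\{\theta:y(x,\theta)\in F\},\qquad\{\theta:y(x,\theta)\text{ lies in a face}\}
\end{equation}
differs from $Y$ by a set of measure at most $\eta$.

Second, take a smooth function $v_1\ge0$ on oriented lines. It is supported on lines that meet $2B$ and have direction within $r$ of $\omega'$, and it is positive on the lines of direction $\omega'$ that meet $\overline B$. If $r$ is small, the lines in $\supp v_1$ enter the slab in $F$, stay away from $y_\pm$, and satisfy $|\theta_n|\ge c_0$ and $|\kappa(\theta)-\kappa(\omega')|\le\eta$.

Third, take a smooth radial $f\ge0$, supported in $B$, whose integral along a diameter is one. Take small closed discs $O_\pm$ centered at $y_\pm$, such that the doubled discs $2O_\pm$ lie in $F$ and are missed by the lines in $\supp v_1$. We also require that each line from $2O_\pm$ to $2O_\mp$ satisfies
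\begin{equation}\label{lines}
\Big|\int f-1\Big|\le\eta,\qquad|\kappa(\theta)-\kappa(\pm\omega)|\le\eta .
\end{equation}

Finally, take smooth cutoffs $\chi$ and $\psi$ with values in $[0,1]$. The first is supported in $O_+\cup O_-$ and equals one on $\frac12O_\pm$. The second vanishes on $[-c_0,c_0]$ and equals one where $|\theta_n|\ge(a+b)/2$; this includes the direction of every segment joining the closures of the two walls. Put
\[
v_0(x,\theta)=\chi(y(x,\theta))\,\psi(\theta_n)+M_0v_1 .
\]
Fix $M_0$ so large that, at each point of $B$, the second term carries a fraction at least $1-\eta/2$ of $\av{v_0}$. Note that $v_0$ is constant along lines.

Let $\zeta(x_n)$ be smooth, zero on $[-a,b]$ and positive elsewhere. Put $s(x)=\lambda\int_0^{x_n}\zeta$, and call $|s|$ the \emph{depth}. Our medium and detector are
\begin{equation}\label{medium}
\sigma=\lambda\zeta+tf+\alpha,\qquad k=\vartheta\,tf\,\Theta,\qquad g=v_0e^{s/\theta_n}+\alpha,
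\end{equation}
where $0\le\vartheta\le1$. We will choose $t$ small, then $\lambda$ large, and then $\alpha>0$ small. Constants $c,C>0$ are independent of $t,\lambda,\alpha$ and $\vartheta$.

For the moment let $\alpha=0$. Then $Jg=v_0e^{s/\theta_n}(1+O(t))$. Since $\tau\rho=O(t)$, the scattered part $v_g-Jg=G_0^*Kv_g$ is at most $Cte^{-|s|}$. It vanishes unless the ray in direction $\theta$ meets $B$.

In a wall, call $\theta$ \emph{outward} if $s\theta_n>0$; a particle with such a direction moves towards the gap. Each point of a wall sees the opposite disc $\frac12O_\pm$ under a solid angle at least $c$. Hence $\av{v_g}\ge c$ on $\{\sigma>0\}$, and for small $t$ the density $\mu$ has these properties.
\begin{itemize}
\item[(i)] In $B$, it gives mass at least $1-Ct$ to lines in $\supp v_0$, and mass at least $1-\eta$ to lines in $\supp v_1$.
\item[(ii)] In a wall, it is carried by $|\theta_n|\ge c_0$. Its outward part has mass at least $c$ and is carried by lines in $\supp v_0$. The rest has mass at most $Ce^{-|s|}$.
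\item[(iii)] In a wall, at depth at most one, $\mu\ge c$ on the lines coming from the opposite disc $\frac12O_\pm$.
\end{itemize}
Define the sets of states
\begin{align*}
\cB&=\{(x,\theta):x\text{ in the gap},\ |\theta_n|\ge c_0,\ y(x,\theta)\in F\},\\
\cT_\pm&=\{(x,\theta):x\in2O_\mp,\ y(x,\theta)\in O_\pm\}\subset\cB .
\end{align*}
Every state in the gap whose line is in $\supp v_0$ belongs to $\cB$.

\begin{lemma}\label{trap}
Let $t$ be small, $\lambda\ge\lambda_0(t)$ and $0\le\alpha\le\alpha_0(t,\lambda)$. Let $\varrho$ be a real bounded Borel function supported in $B\times S^{n-1}$. Put $u=\cL_\mu\varrho$, $N=\sup|u|$ and $\Delta=\sup|\varrho|+tN$. Then
\begin{equation}\label{bright}
\osc_{\cB}u\le C\Delta,\qquad N\le\sup_{\cB}|u|+C\Delta,
\end{equation}
and $|u(x,\theta)|\le C\Delta$ if $x\in B$ and the backward ray meets no face. Moreover,
\begin{equation}\label{balance}
\inf_{\cT_+}\int\varrho+\inf_{\cT_-}\int\varrho\le Ct\Delta,
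\end{equation}
where each integral is taken along the line of the given state.
\end{lemma}

\begin{proof}
We take $\alpha=0$ until the last paragraph.

\emph{Visits to a wall.}
Let the particle enter a wall at a point of $F$, with $|\theta_n|\ge c_0$. Each flight changes its depth by $\mp|\theta_n|\mathcal E$, where $\mathcal E$ is a standard exponential variable and the minus sign corresponds to outward directions. By (ii), there is $d_0$ such that a flight from depth $d\ge d_0$ lowers the expected depth by at least $c$. A flight from depth $d\le d_0$ raises it by at most one, and ends the visit with probability at least $c$. Let $V=d+C_1$ during the visit, and $V=0$ once the particle has returned to the gap or been killed. For $C_1$ large, each flight after a collision lowers the expectation of $V$ by at least $c$. This is the usual drift condition~\cite{MT}. Summing it shows that the expected number of flights is at most $C$. By Wald's identity, so is the expected sum of the variables $\mathcal E$.

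With probability at least $1-C/l$, both quantities are at most $l$. The path then stays in the layer $|s|\le l$, whose thickness in the wall tends to zero as $\lambda\to\infty$. Since $|\theta_n|\ge c_0$, the length of the path tends to zero as well. Choose $l$ and then $\lambda$ large. With probability at least $1-t^2$, the particle then returns to the gap, at a distance from its entry point less than the radii of $O_\pm$. By (ii), any return after a collision in a wall is along a line in $\supp v_0$, and so is in a state of $\cB$.

\emph{Mixing.}
For $z\in\cB$, let $\mathsf P(z,\cdot)$ be the law of the state in which the particle next returns from a wall, on the event that it has not collided in $B$. A crossing of the gap involves a collision with probability $O(t)$. So $\mathsf P$ has mass $1-O(t)$, and the Markov property gives
\[
u=\mathsf Pu+O(\Delta)\quad\text{on }\cB .
\]
With probability at least $c$, the first collision takes place in a wall, at depth at most one. By (iii) and polar coordinates, the law of the second collision point then dominates $c\,\sigma(x)\,dx$ on the part of $\{0<|s|<1\}$ lying over $\frac14O_\pm$ in the opposite wall. This measure has mass at least $c$, and from there the particle returns with probability at least $c$.

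Thus $\mathsf P^2(z,\cdot)$ dominates one of two fixed measures of mass at least $c$, according to the sign of $\theta_n$. Since $\mathsf P$ reverses that sign, $\frac12(\mathsf P^2+\mathsf P^3)(z,\cdot)$ dominates a single such measure for all $z\in\cB$. As in Doeblin's argument, this common part cancels in differences, and we get
\[
\osc_\cB u\le(1-c)\osc_\cB u+C\Delta .
\]
This is the first estimate in \eqref{bright}.

Now start from any state, and stop the particle when it reaches $\cB$, collides in $B$, or is killed. Until then it crosses the gap at most once. This gives the second estimate in \eqref{bright}. It also gives the bound for a backward ray that meets no face, since the particle is then killed unless it collides in $B$.

\emph{A round trip.}
For $(x,\theta)\in\cT_\pm$, integrate \eqref{cons} from $y=y(x,\theta)$ to $x$:
\[
u(x,\theta)=u(y,\theta)+\int\varrho+t\int f\,(\av{\mu u}-u).
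\]
The last term is $O(t\Delta)$, by (i) and \eqref{bright}. With probability at least $1-t^2$, the particle started at $(y,\theta)$ returns to the gap in $2O_\pm$. Its line is then in $\supp v_0$ but not in $\supp v_1$, so its state is in $\cT_\mp$. Therefore $u(y,\theta)\ge\inf_{\cT_\mp}u-2t^2N$, and
\[
\inf_{\cT_\pm}u\ge\inf_{\cT_\mp}u+\inf_{\cT_\pm}\int\varrho-Ct\Delta .
\]
Adding the two inequalities proves \eqref{balance}.

\emph{Positive $\alpha$.}
Fix $t$ and $\lambda$, and let $\alpha\to0$. Then $v_g$ converges uniformly, so $\mu$ converges uniformly on the walls and on $B$. Elsewhere $\sigma=\alpha$. Hence the operator $u\mapsto\sigma(u-\av{\mu u})$ converges in norm, and so does $\cL_\mu$, uniformly in $\vartheta$. For small $\alpha$, the function $u$ therefore changes by at most $\sup|\varrho|$, and all the estimates persist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}(b)]
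Take \eqref{medium} with parameters as in Lemma~\ref{trap}. Let $\alpha>0$ be so small that in $B$ the density $\mu$ gives mass at least $1-2\eta$ to $\supp v_1$. Suppose that $g$ is stable for every $\vartheta\in[0,1]$. By Lemma~\ref{fred}, we can solve $T_gS=\av{v_g}f$, and $S$ depends continuously on $\vartheta$ in $L^\infty(X)$. We use the representative $f+ES$ of $S$, so that the equation holds at every point. By \eqref{cons} and \eqref{rhs}, $u=GS$ satisfies
\[
u=\cL_\mu\varrho,\qquad\varrho=f\big[1+\vartheta t\,(Pu-\av{\mu Pu})\big].
\]

We have $\Delta\le C(1+tN)$. So \eqref{balance} and \eqref{lines} give
\[
2(1-\eta)-CtN\le Ct(1+tN).
\]
For small $t$ this implies $tN\ge c$, and hence $\Delta\le CtN$. Let $m$ be the mean of $u$ over $\cB$. By \eqref{bright},
\[
u=m+O(tN)\quad\text{on }\cB,\qquad|m|\ge N/2>0 .
\]
The number $m$ is continuous in $\vartheta$. It is nonnegative at $\vartheta=0$, because $\cL_\mu$ is positive. Therefore $m\ge N/2$ at $\vartheta=1$.

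Now fix $\vartheta=1$, and let $C_\Theta$ denote constants depending only on $\sup\Theta$. For $x\in B$, we have $u=m+O(tN)$ on the first set in \eqref{sets}, and $u=O(tN)$ outside the second. Thus
\[
|Pu-m\kappa|\le(C_\Theta\eta+Ct)N\quad\text{on }B\times S^{n-1}.
\]
By the concentration of $\mu$ on $\supp v_1$, a bound of the same form holds for $|\av{\mu Pu}-m\kappa(\omega')|$. Using \eqref{lines}, we conclude that the left side of \eqref{balance} is at least
\[
tN\,(\gamma/2-C_\Theta\eta-Ct).
\]
The right side is at most $Ct^2N$. If $\eta$ was chosen with $C_\Theta\eta\le\gamma/4$, this is a contradiction for all small $t$.

So $g$ is unstable for some $\vartheta$, which is nonzero by part (a). By Lemma~\ref{fred}, $T_g$ has a nonzero bounded null vector. The coefficient $\sigma_s=\vartheta tf$ is smaller than $\sigma$ and tends to zero with $t$.
\end{proof}

\end{document}
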